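# Finite covers and separable algebras: a short proof of the Naumann–Pol theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumann and Pol proved that, in a stable homotopy theory with finitely many connected components, Mathew's finite covers are exactly the dualizable separable commutative algebras of finite and locally constant degree. We prove this by elementary arguments with thick subcategories. The proof uses no Galois theory, no descent of categories and no descent of Balmer spectra. It also needs no hypothesis on connected components.

## 1. Introduction

Let $\mathcal C$ be a *stable homotopy theory*: a presentable symmetric monoidal stable ∞-category whose tensor product preserves colimits in each variable. Write $\mathbf 1$ for its unit and $\mathcal K$ for its full subcategory of dualizable objects. An *algebra* means an object of $\mathrm{CAlg}(\mathcal C)$. A *ring* means a monoid in the homotopy category of $\mathcal C$, not necessarily commutative.

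For $X\in\mathcal C$, let $\langle X\rangle$ be the thick tensor ideal of $\mathcal C$ generated by $X$. It is the smallest thick subcategory containing $X\otimes Y$ for all $Y\in\mathcal C$.

An algebra $A$ is *separable* if its multiplication $\mu\colon A\otimes A\to A$ has a section as a map of bimodules, that is, of $A\otimes A$-modules. Balmer [B14] attaches to such an algebra a *splitting tower* $A^{[0]}\to A^{[1]}\to\cdots$. If $A$ is dualizable, the tower defines a *degree function* on the Balmer spectrum $\operatorname{Spc}\mathcal K$. Section 2 recalls both constructions.

Following Mathew [M], an algebra $B$ is *descendable* if $\mathbf 1\in\langle B\rangle$. An algebra $A$ is a *finite cover* if there are a descendable algebra $B$, idempotents $e_1,\dots,e_d\in\pi_0B$, and an equivalence of $B$-algebras
$$B\otimes A\simeq\prod_{i=1}^d B[e_i^{-1}].\tag{1}$$

We add one definition.

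**Definition.** A ring $R$ is *complemented* if there is a ring $S$ such that $R\otimes S=0$ and $\mathbf 1\in\langle R\oplus S\rangle$.

**Theorem.** *For an algebra $A$ in any stable homotopy theory, the following are equivalent.*

* **(a)** *$A$ is a finite cover.*
* **(b)** *$A$ is separable, every $A^{[n]}$ is complemented, and $A^{[n]}=0$ for large $n$.*
* **(c)** *$A$ is separable and dualizable, and its degree function is finite and locally constant.*

### Previous work

The equivalence of (a) and (c) is the main theorem of Naumann and Pol [NP, Theorem A]. They prove (a)⇒(c) in general, and (c)⇒(a) when $\pi_0\mathbf 1$ is a finite product of indecomposable rings. I know of no other proof. The recent paper [NPR] quotes the result from [NP].

Most of the work in [NP] goes into (a)⇒(c), which has three parts.

1. *Dualizability* is proved by splitting the cover with a faithful Galois extension and applying the Barr–Beck–Lurie theorem. This property is also implicit in the proof of [M, Theorem 6.5].
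2. *Separability* is proved by using Mathew's Galois correspondence [M, Theorem 5.36] to write the cover as a product of homotopy fixed points of Galois extensions. Arguments of Rognes [Ro] then apply to each factor.
3. *Local constancy* is proved using Pauwels's theorem that a Galois extension induces a quotient map of Balmer spectra [P, Theorem 9.1]. This requires a comparison between modules in $\mathcal C$ and modules in its homotopy category.

There is another route to the first two parts. One can combine Mathew's descent theorem [M, Proposition 3.22] with the compatibility of dualizable separable algebras with limits of categories ([NP, Proposition 6.3]; see also Ramzi [Ra]). That route does not by itself give local constancy.

### What is new

We work directly with the algebra $B$ in (1), and never replace it by a Galois extension. Dualizability and separability each follow because a certain exact functor vanishes on all $B\otimes Y$, and hence on $\mathbf 1$. For local constancy, we observe that a factor of $B$ is a complement of $A^{[n]}$, and we show that a dualizable ring is complemented exactly when its support is open. It is essential here that the complement need not be dualizable.

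The same notion gives the converse without a decomposition into connected components. As by-products we remove the hypothesis on $\pi_0\mathbf 1$ and obtain criterion (b), which mentions neither dualizability nor the spectrum.

We take for granted the formalism needed to state the theorem: modules, duals, idempotents, Ind-completions and Verdier quotients. Beyond this, the only result we use without proof is the existence of prime ideals, an application of Zorn's lemma stated in Section 2.

Several ideas are borrowed, although we give their proofs in full.

* The properties of the tower in Lemma 1, and the passage from finite local degree to finite degree, are Balmer's [B14, §3].
* Splitting an algebra by the last term of its tower is the method of [B14], [P] and [NP].
* Lemma 2 adapts Balmer's version of Carlson's connectedness theorem [B07, Theorem 2.11], with ring structures in place of duals.
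* The nilpotence argument in Lemma 3 is standard in the theory of descendability. See [M, §3], and [BCH+, §7] for the case of a descendable algebra.

## 2. The spectrum, the tower and the degree

### Idempotents and duals

For an algebra $R$, the commutative ring $\pi_0R=[\mathbf 1,R]$ acts naturally on all $R$-modules. An idempotent $e\in\pi_0R$ splits each module as $M\simeq eM\oplus(1-e)M$. It splits $R$ as a product of algebras $eR\times(1-e)R$, where $eR=R[e^{-1}]$. Every decomposition of $R$ as a product of two algebras arises in this way (see the discussion after [M, Definition 2.38]). Idempotents in the homotopy category of $\mathcal C$ split, by the telescope construction.

We write $\operatorname{map}$ for mapping spectra and $\underline{\operatorname{Hom}}$ for internal homs. An object $X$ is dualizable if and only if the canonical map $\underline{\operatorname{Hom}}(X,\mathbf 1)\otimes X\to\underline{\operatorname{Hom}}(X,X)$ is an equivalence.

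### The spectrum

A *prime* of $\mathcal K$ is a proper thick tensor ideal $\mathfrak p$ of $\mathcal K$ such that $X\otimes Y\in\mathfrak p$ implies $X\in\mathfrak p$ or $Y\in\mathfrak p$. The primes form the space $\operatorname{Spc}\mathcal K$. Its closed sets are the intersections of the supports
$$\operatorname{supp}X=\{\mathfrak p: X\notin\mathfrak p\},\qquad X\in\mathcal K.$$

**Existence of primes** [B05, Lemma 2.2]. *Suppose a thick tensor ideal of $\mathcal K$ is disjoint from a family of objects that contains $\mathbf 1$ and is closed under $\otimes$. Then it lies in a prime that is disjoint from that family.*

We use two special cases, for objects of $\mathcal K$.

* **(S1)** If $\operatorname{supp}X=\operatorname{Spc}\mathcal K$, then $\mathbf 1\in\langle X\rangle$.
* **(S2)** If $\bigcap_i\operatorname{supp}X_i=\varnothing$, then some finite tensor product of the $X_i$, with repetitions allowed, is zero.

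For (S1), take the ideal of $\mathcal K$ generated by $X$ and the family $\{\mathbf 1\}$. For (S2), take the zero ideal and the family of all finite tensor products of the $X_i$.

### The tower

Let $A$ be separable, and let $\sigma$ be a bimodule section of $\mu$. The endomorphism $\sigma\mu$ of $A\otimes A$ is multiplication by an idempotent $\delta\in\pi_0(A\otimes A)$, which we call the *diagonal idempotent*. The map $\mu$ identifies the algebra $\delta(A\otimes A)$ with $A$. Hence
$$A\otimes A\simeq A\times A',\qquad A'=(1-\delta)(A\otimes A),$$
with first projection $\mu$. Such a decomposition is unique, because $1-\delta$ generates the ideal $\ker\pi_0\mu$, and an ideal has at most one idempotent generator.

Regard $A\otimes A$ and $A'$ as $A$-algebras through the left factor. Symmetric monoidal functors preserve separability, so $A\otimes A$ is separable over $A$. A factor $fC$ of a separable algebra $C$ is separable: restrict the multiplication and its section to the summands cut out by $f\otimes f$. Thus $A'$ is separable over $A$, and the construction can be repeated in $\operatorname{Mod}_A(\mathcal C)$.

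This defines the splitting tower. It starts with $A^{[0]}=\mathbf 1$ and $A^{[1]}=A$. For $n\ge1$, the next term is determined by an equivalence of $A^{[n]}$-algebras
$$A^{[n]}\otimes_{A^{[n-1]}}A^{[n]}\simeq A^{[n]}\times A^{[n+1]}\tag{2}$$
whose first component is the multiplication.

**Lemma 1** (Balmer). *Let $A$ be a separable algebra.*

1. *If $F$ is a colimit-preserving symmetric monoidal functor between stable homotopy theories, then $F(A^{[n]})\simeq F(A)^{[n]}$.*
2. *There is an equivalence of $A^{[n]}$-algebras $A^{[n]}\otimes A\simeq (A^{[n]})^{\times n}\times A^{[n+1]}$.*
3. *The algebra $\mathbf 1^{\times k}$ is separable, and $(\mathbf 1^{\times k})^{[n]}$ is a product of $k(k-1)\cdots(k-n+1)$ copies of $\mathbf 1$.*

*Proof.* (1) The functor $F$ preserves finite products and relative tensor products. It therefore preserves the decompositions (2), which determine the tower.

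(2) The case $n=0$ is trivial. To pass from $n-1$ to $n$, apply $A^{[n]}\otimes_{A^{[n-1]}}-$ and use equation (2).

(3) For a map of finite sets $P\to Q$ we have $\mathbf 1^P\otimes_{\mathbf 1^Q}\mathbf 1^P\simeq\mathbf 1^{P\times_QP}$, and the multiplication is restriction to the diagonal. So $\mathbf 1^P$ is separable over $\mathbf 1^Q$, and the other factor is indexed by the complement of the diagonal. Let $T_n$ be the set of $n$-tuples of distinct elements of $\{1,\dots,k\}$, and let $T_n\to T_{n-1}$ forget the last entry. The complement of the diagonal in $T_n\times_{T_{n-1}}T_n$ is $T_{n+1}$. By induction, the tower is $(\mathbf 1^{T_n})_{n\ge0}$. ∎

### The degree

Let $A$ be separable and dualizable. For a prime $\mathfrak p$, let $q_{\mathfrak p}\colon\mathcal K\to\mathcal K_{\mathfrak p}$ be the functor to the idempotent completion of $\mathcal K/\mathfrak p$. Its kernel is $\mathfrak p$. The degree function of [NP, §5] is
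$$\deg(A)(\mathfrak p)=\sup\{n:(q_{\mathfrak p}A)^{[n]}\neq0\},$$
where the tower is formed in $\operatorname{Ind}\mathcal K_{\mathfrak p}$. It is called *finite* if all its values are finite.

By Lemma 1(2), $A^{[n+1]}$ is a summand of $A^{[n]}\otimes A$. So the tower of $A$ in $\operatorname{Ind}\mathcal K$ lies in $\mathcal K$, and its supports decrease. Apply Lemma 1(1) to the functors $\operatorname{Ind}\mathcal K\to\mathcal C$ and $\operatorname{Ind}\mathcal K\to\operatorname{Ind}\mathcal K_{\mathfrak p}$. The first shows that this tower agrees with the one formed in $\mathcal C$. The second gives $(q_{\mathfrak p}A)^{[n]}\simeq q_{\mathfrak p}(A^{[n]})$. Thus the definition says
$$\{\mathfrak p:\deg(A)(\mathfrak p)\ge n\}=\operatorname{supp}A^{[n]}.\tag{3}$$

## 3. Complemented rings

**Lemma 2.** *If $R$ is a complemented ring, then there is an idempotent $u\in\pi_0\mathbf 1$ such that $u\mathbf 1\in\langle R\rangle$ and $(1-u)R=0$.*

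*Proof.* Let $S$ be a complement of $R$, and let $M\in\langle R\rangle$. Then $S\otimes M=0$. Every map $f\colon M\to S\otimes Y$ is zero, since it factors as
$$M\longrightarrow S\otimes M\xrightarrow{S\otimes f}S\otimes S\otimes Y\longrightarrow S\otimes Y.$$
As this holds for all $Y$, the exact functor $\operatorname{map}(M,-)$ vanishes on $\langle S\rangle$. By symmetry, there are also no nonzero maps from $\langle S\rangle$ to $\langle R\rangle$.

Consider the objects equivalent to $M\oplus N$ with $M\in\langle R\rangle$ and $N\in\langle S\rangle$. Every map between them is diagonal, and in particular so is every idempotent. They are therefore closed under cofibres and retracts, and form a thick tensor ideal. This ideal contains $R\oplus S$, so it contains $\mathbf 1$.

Write $\mathbf 1\simeq M\oplus N$ in this way, and let $u$ be the projector onto $M$. Then $u\mathbf 1\simeq M\in\langle R\rangle$ and $(1-u)R\simeq N\otimes R=0$. ∎

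**Lemma 3.** *A dualizable ring $R$ is complemented if and only if $\operatorname{supp}R$ is open.*

*Proof.* Suppose that $\operatorname{supp}R$ is open, and write its complement as $\bigcap_i\operatorname{supp}Y_i$. By (S2), $R^{\otimes m}\otimes Y=0$ for some $m\ge1$ and some finite tensor product $Y$ of the $Y_i$. The ring $R$ is a retract of $R^{\otimes m}$, so $R\otimes Y=0$. Since $\operatorname{supp}Y$ contains the complement of $\operatorname{supp}R$, (S1) gives $\mathbf 1\in\langle R\oplus Y\rangle$. Now take the ring
$$S=\underline{\operatorname{Hom}}(Y,Y)\simeq\underline{\operatorname{Hom}}(Y,\mathbf 1)\otimes Y.$$
Then $R\otimes S=0$, and $Y$ is a retract of $S\otimes Y$. So $S$ is a complement of $R$.

Conversely, suppose that $R$ is complemented, and take $u$ as in Lemma 2. We claim that a prime $\mathfrak p$ containing $R$ also contains $u\mathbf 1$. This needs an argument, because $\langle R\rangle$ is generated in $\mathcal C$, whereas $\mathfrak p$ is an ideal of $\mathcal K$.

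Let $\xi\colon I\to\mathbf 1$ be the fibre of the unit of $R$. The objects $X\in\mathcal C$ for which the map $\xi^{\otimes m}\otimes X$ is zero for some $m$ form a thick tensor ideal. Only closure under extensions needs checking. Let $X'\to X\to X''$ be a cofibre sequence, with exponent $a$ for $X'$ and $b$ for $X''$. Then $\xi^{\otimes b}\otimes X$ lifts to $X'$, so $\xi^{\otimes(a+b)}\otimes X$ factors through $\xi^{\otimes a}\otimes X'=0$.

This ideal contains $R$, because $R\to R\otimes R$ is split injective. Hence $\xi^{\otimes m}\otimes u\mathbf 1=0$ for some $m$, and this is an equation in $\mathcal K$. If $R\in\mathfrak p$, then $\xi$ becomes invertible in $\mathcal K/\mathfrak p$. There the map $\xi^{\otimes m}\otimes u\mathbf 1$ is both zero and invertible, so $u\mathbf 1\in\mathfrak p$. This proves the claim.

By the claim, no prime contains both $R$ and $(1-u)\mathbf 1$. Every prime contains one of them, since their tensor product is zero. So $\operatorname{supp}R$ is the complement of the closed set $\operatorname{supp}((1-u)\mathbf 1)$. ∎

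## 4. Proof of the theorem

We first restate the definition of a finite cover. An algebra $A$ is a finite cover if and only if there are finitely many algebras $B_j$ and integers $k_j\ge0$ with
$$\mathbf 1\in\Big\langle\bigoplus_jB_j\Big\rangle,\qquad B_j\otimes A\simeq B_j^{\times k_j}\ \text{ as $B_j$-algebras}.\tag{4}$$
Indeed, given (1), split $B$ into $2^d$ factors on each of which every $e_i$ equals $0$ or $1$. Given (4), put $B=\prod_jB_j$, and for $1\le i\le\max_jk_j$ let $e_i$ be the idempotent of the factor $\prod_{k_j\ge i}B_j$.

### A finite cover is dualizable and satisfies (b)

Choose a family as in (4). The kernel of an exact functor is thick, which gives the following principle.

> $(*)$ An exact functor on $\mathcal C$ that vanishes on $B_j\otimes Y$ for all $j$ and all $Y$ also vanishes on $\mathbf 1$.

**Dualizability.** Consider the natural map
$$\nu_X\colon\underline{\operatorname{Hom}}(A,X)\otimes A\longrightarrow\underline{\operatorname{Hom}}(A,X\otimes A).$$
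If $X$ is a $B_j$-module, extension of scalars identifies $\nu_X$ with the canonical map
$$\underline{\operatorname{Hom}}_{B_j}(P,X)\otimes A\longrightarrow\underline{\operatorname{Hom}}_{B_j}(P,X\otimes A),\qquad P=B_j\otimes A.$$
This is an equivalence because $P$ is a finite free $B_j$-module. Apply $(*)$ to the functor $X\mapsto\operatorname{cofib}\nu_X$. We find that $\nu_{\mathbf 1}$ is an equivalence, so $A$ is dualizable.

**Separability.** Put $E=A\otimes A$, and let $J$ be the fibre of $\mu\colon E\to A$ in $E$-modules. By Lemma 1(3), $B_j\otimes A$ is separable over $B_j$. Its multiplication is $B_j\otimes\mu$. Its diagonal idempotent $\delta\in\pi_0(B_j\otimes E)$ therefore acts as $1$ on $B_j\otimes A$ and as $0$ on $B_j\otimes J$. Module maps commute with $\delta$, so for every $Y$ we have
$$\operatorname{map}_E(A,\,J\otimes B_j\otimes Y)\simeq\operatorname{map}_{B_j\otimes E}(B_j\otimes A,\,B_j\otimes J\otimes Y)=0.$$
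Apply $(*)$ to the functor $X\mapsto\operatorname{map}_E(A,J\otimes X)$. We find that $\operatorname{map}_E(A,J)=0$. Hence $\mu_*\colon\operatorname{map}_E(A,E)\to\operatorname{map}_E(A,A)$ is an equivalence, and a preimage of the identity is an $E$-linear section of $\mu$.

**The tower.** By parts (1) and (3) of Lemma 1,
$$B_j\otimes A^{[n]}\simeq B_j^{\times k_j(k_j-1)\cdots(k_j-n+1)}.$$
Thus $B_j\otimes A^{[n]}=0$ if $k_j<n$, and $B_j\in\langle A^{[n]}\rangle$ if $k_j\ge n$. It follows that
$$S=\prod_{k_j<n}B_j$$
is a complement of $A^{[n]}$: we have $A^{[n]}\otimes S=0$, and $\langle A^{[n]}\oplus S\rangle$ contains every $B_j$, hence $\mathbf 1$. If $n$ exceeds all the $k_j$, then $(*)$ applied to $A^{[n]}\otimes-$ gives $A^{[n]}=0$.

### (b) implies (a)

Choose $d$ with $A^{[d+1]}=0$. Let $u_n\in\pi_0\mathbf 1$ be an idempotent given by Lemma 2 for $A^{[n]}$, and put
$$B_n=(1-u_{n+1})A^{[n]},\qquad 0\le n\le d.$$
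Since $(1-u_{n+1})A^{[n+1]}=0$, Lemma 1(2) gives $B_n\otimes A\simeq B_n^{\times n}$ as $B_n$-algebras.

Moreover $A^{[n]}\simeq B_n\oplus u_{n+1}A^{[n]}$, and the second summand lies in $\langle u_{n+1}\mathbf 1\rangle\subseteq\langle A^{[n+1]}\rangle$. Descending induction, starting from $A^{[d+1]}=0$, gives
$$A^{[n]}\in\langle B_n\oplus\cdots\oplus B_d\rangle.$$
For $n=0$ this says that $\mathbf 1\in\langle B_0\oplus\cdots\oplus B_d\rangle$. So (4) holds, and $A$ is a finite cover.

### (b) is equivalent to (c)

We have shown that (b) implies (a), and that (a) implies dualizability. So under either (b) or (c), the algebra $A$ is separable and dualizable, and formula (3) applies.

Assume (b). The sets $\operatorname{supp}A^{[n]}$ are closed by definition, open by Lemma 3, and empty for large $n$. By (3), the degree function is finite, and its level sets $\operatorname{supp}A^{[n]}\setminus\operatorname{supp}A^{[n+1]}$ are open. This is (c).

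Assume (c). By (3) and local constancy, every $\operatorname{supp}A^{[n]}$ is open. So every $A^{[n]}$ is complemented, by Lemma 3. By (3) and finiteness, $\bigcap_n\operatorname{supp}A^{[n]}=\varnothing$. Then (S2) gives a vanishing tensor product $A^{[n_1]}\otimes\cdots\otimes A^{[n_r]}=0$. For every $n$ at least as large as all the $n_i$, this zero algebra has an algebra map to $A^{[n]}$. Hence $A^{[n]}=0$ for large $n$. This is (b), and the theorem is proved. ∎
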